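# Short proofs for optimal exploration contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoefer, Schecker and Schewior showed that, when a Pandora's box search is delegated to an agent, an optimal linear contract can be computed in polynomial time. We give a short, self-contained proof. It evaluates only the agent's optimal value and never has to break a tie. The one lemma it uses also holds for lexicographically ordered pairs of utilities. This yields short proofs of the other four theorems of their paper.

## 1. The results

### Model

There are $n$ independent boxes. Opening box $i$ costs the agent $c_i\ge0$ and reveals one of at most $m$ prizes. Prize $j$ has probability $p_{ij}>0$, and is worth $a_{ij}\ge0$ to the agent and $b_{ij}\ge0$ to the principal. All data are rational and written in binary.

A *policy* opens boxes adaptively and selects at most one revealed prize. A *contract* specifies payments $t_{ij}\in[0,b_{ij}]$. It is *linear* if $t_{ij}=\alpha b_{ij}$ for some $\alpha\in[0,1]$. If prize $(i,j)$ is selected, the agent receives $a_{ij}+t_{ij}$ and the principal receives $b_{ij}-t_{ij}$.

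Let $A$ be the agent's expected utility, net of opening costs, and $P$ the principal's expected utility. A *best response* maximizes $A$ and, subject to that, maximizes $P$. A contract is *optimal* if it maximizes $P$ under a best response.

**Theorem** ([HSS], Theorems 1–5). *Each of the following can be computed in polynomial time:*

1. *a best response to a given contract;*
2. *an optimal linear contract;*
3. *an optimal contract, if all $a_{ij}=0$;*
4. *an optimal contract, if each box has a single prize other than $(a,b)=(0,0)$;*
5. *an optimal contract, if the boxes have the same cost and distribution and only one prize has $b>0$.*

We regard part 2, the contract result that covers all instances, as the main theorem. Sections 2 and 3 prove it from scratch. Sections 4–6 prove parts 3–5. No outside result is assumed.

### Previous proofs

The proof of part 2 in [HSS] tracks the set of all agent-optimal policies as $\alpha$ varies. It uses Weitzman's characterization of that set [W] and a case analysis showing that his indices are convex and piecewise linear in $\alpha$. It then calls part 1, whose proof reduces each group of tied boxes to an auxiliary Pandora instance.

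The simplest alternative I know is due to Ezra, Feldman and Schlesinger [EFS], for agents without intrinsic values. They also characterize all optimal policies and analyze the indices. They break ties by perturbing the contract by a sufficiently small $\varepsilon$, and then evaluate the principal's utility under the resulting policy. Pashkovich, Skitsko and Xing [PSX] extend this approach to matroids, perturbing the costs instead. For parts 4 and 5, I know only the long exchange arguments of [HSS].

### What is new

The theorem is that of [HSS]. The contribution here is the following set of proofs.

- **Part 2.** We read the optimal contract off the slopes of the agent's value function. There is no characterization of all optimal policies, no convexity lemma, no perturbation and no tie-breaking subroutine.
- **Part 1.** A best response is one run of Weitzman's rule on pairs of utilities.
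- **Part 4.** The problem is a sequencing problem on a tree, solved by one adjacent-swap identity. The same identity proves that the greedy insertion algorithm of [HSS] is optimal.
- **Part 5.** For sorted payments, the principal's utility separates as $\sum_i g_i(t_i)$. This gives both the algorithm and the two-phase structure found in [HSS].

The tools are classical. Section 2 is the capped-value argument of Kleinberg, Waggoner and Weyl [KWW], with the index in Gittins's ratio form [Gi]. The lexicographic order is a symbolic version of the perturbation in [EFS]. The upper-envelope view of linear contracts is from [DRT]. The merging rule in Section 5 goes back to Horn [Ho] and Garey [Ga]; see also [MS]. The proof of part 3 is essentially that of [HSS] and is included for completeness.

## 2. One lemma

In this section values lie either in $\mathbb R$ or in $\mathbb R^2$ with the lexicographic order. Both orders are total and are preserved by addition and by multiplication with positive reals. Hence finite expectations preserve inequalities. Write $x^+=\max(x,0)$.

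Let box $i$ have cost $C_i\ge0$ and random value $V_i$, equal to $V_{ij}$ with probability $p_{ij}$. Its *cap* is

$$
\sigma_i=\max_{S\ne\emptyset}\ \frac{\sum_{j\in S}p_{ij}V_{ij}-C_i}{\sum_{j\in S}p_{ij}}, \tag{1}
$$

where $S$ ranges over sets of its prizes.

Thus $\sum_{j\in S}p_{ij}(V_{ij}-\sigma_i)\le C_i$ for every nonempty $S$, with equality exactly for the maximizers. Since $C_i\ge0$, the set $S_i=\{j:V_{ij}\ge\sigma_i\}$ is nonempty. It maximizes the left side, so

$$
S_i\text{ attains the maximum in (1),}\qquad\text{and}\qquad \mathbb E(V_i-\sigma_i)^+=C_i. \tag{2}
$$

In particular, to compute $\sigma_i$ it suffices to try the at most $m$ prefixes of the prizes, sorted by non-increasing value.

Number the boxes so that $\sigma_1\ge\dots\ge\sigma_n$. Put $K_i=\min(V_i,\sigma_i)$ and $K_0=0$, where index $0$ stands for selecting nothing.

The *index policy* starts by holding nothing, of value $0$. While the next box has a cap strictly above the value held, it opens that box, and switches to its prize if the prize is strictly better. It finally selects what it holds.

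**Lemma.** *The index policy selects every opened box with $V_i>\sigma_i$, and it always selects the first maximizer of $K_0,\dots,K_n$. It maximizes the expected selected value minus costs. This maximum equals*

$$
\mathbb E\max(K_0,K_1,\dots,K_n) \tag{3}
$$

*and can be computed in polynomial time.*

**Proof.** Suppose the index policy opens a box with $V_i>\sigma_i$. It then takes that prize and stops. Here $K_i=\sigma_i$ exceeds every earlier $K_h$ and is at least every later one. If no such box is opened, then $K_i=V_i$ for every opened box, and the value finally held is at least every unopened cap. In both cases the first maximizer is selected.

Now take any policy. Let $O_i$ and $X_i\le O_i$ indicate that box $i$ is opened and selected, respectively. Since $O_i$ is independent of $V_i$, (2) gives

$$
\mathbb E\sum_i(X_iV_i-O_iC_i)
=\mathbb E\sum_i\bigl(X_iV_i-O_i(V_i-\sigma_i)^+\bigr)
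\le\mathbb E\sum_iX_iK_i
\le\mathbb E\max_{i\ge0}K_i .
$$

By the first paragraph, both inequalities are equalities for the index policy.

Finally, $\max_iK_i$ takes at most $nm+1$ values, and its distribution is given by $\Pr[\max_iK_i\le y]=\prod_i\Pr[K_i\le y]$. ∎

**Proof of part 1.** A best response is a policy that maximizes $(A,P)$ lexicographically. Apply the Lemma with

$$
V_{ij}=(a_{ij}+t_{ij},\ b_{ij}-t_{ij}),\qquad C_i=(c_i,0). \tag{4}
$$

The index policy is a best response, and $(A,P)$ is given by (3). ∎

## 3. The main theorem: linear contracts

We use only the real-valued Lemma, with values $v_{ij}(\alpha)=a_{ij}+\alpha b_{ij}$ and costs $c_i$. Let $U(\alpha)$ be the agent's optimal utility, as given by (3). A *line* means an affine function of $\alpha$.

**Step 1: cut $[0,1]$ into intervals on which $U$ is affine.** First cut wherever two distinct lines $v_{ij}$ of the same box meet. On each piece, the prizes of each box have a fixed sorted order. So, by (1) and (2), each cap is the maximum of at most $m$ explicit lines, one per prefix.

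On each piece, collect these lines, the lines $v_{ij}$, and the zero line. Cut again wherever two distinct ones among these at most $2nm+1$ lines meet. This produces points

$$
0=\alpha_0<\alpha_1<\dots<\alpha_N=1,\qquad N=O(n^3m^4),
$$

each of polynomial bit length.

On $[\alpha_k,\alpha_{k+1}]$ the collected lines have a fixed sorted order. For each realization of the prizes, the quantity inside (3) is built from them by maxima and minima, so it equals one fixed line. Its expectation $U$ is therefore affine on this interval. Compute its slope by the Lemma:

$$
\beta_k=\frac{U(\alpha_{k+1})-U(\alpha_k)}{\alpha_{k+1}-\alpha_k}.
$$

**Step 2: a contract $\alpha\in[\alpha_k,\alpha_{k+1})$ gives the principal exactly $(1-\alpha)\beta_k$.** Let $B_\pi\ge0$ be the expected $b$-value selected by a policy $\pi$. Under $\pi$ the principal gets $(1-\alpha)B_\pi$, and the agent's utility is a line $L_\pi\le U$ of slope $B_\pi$.

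If $\pi$ is agent-optimal at $\alpha$, then $L_\pi(\alpha)=U(\alpha)$ and $L_\pi(\alpha_{k+1})\le U(\alpha_{k+1})$. Hence $B_\pi\le\beta_k$.

Conversely, let $\pi$ be agent-optimal at the midpoint of $[\alpha_k,\alpha_{k+1}]$. On this interval $U-L_\pi$ is affine, nonnegative and zero at the midpoint, so it is identically zero. Thus $\pi$ is agent-optimal at $\alpha$, and $B_\pi=\beta_k$. This proves the claim, and also that $\beta_k\ge0$.

The left endpoint is therefore best in each interval, and $\alpha=1$ gives the principal $0$. So **a point $\alpha_k$, $0\le k<N$, that maximizes $(1-\alpha_k)\beta_k$ is an optimal linear contract.** ∎

*Remark (not needed above).* In fact $O(n^2m^2)$ cuts suffice. By (1), $\sigma_i$ is convex in $\alpha$, so each prize belongs to $S_i$ on an interval. Hence $\sigma_i$ uses only $O(m)$ lines over all of $[0,1]$.

The list of $O(n^2m)$ critical values in the arXiv version of [HSS] omits crossings of two prize lines, and these are needed. For example, take two free boxes with sure prizes $(a,b)=(1,0)$ and $(0,2)$. The unique optimal linear contract is $\alpha=1/2$, while that list is $\{0,1\}$.

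## 4. No intrinsic value: part 3

Apply the real-valued Lemma to the values $b_{ij}$ and costs $c_i$. Let $\sigma_i$ be the caps and $W$ the optimum. Under any contract, a best response has $A\ge0$ and $A+P\le W$. Hence $P\le W$.

Set $t_{ij}=(b_{ij}-\sigma_i^+)^+\in[0,b_{ij}]$. By (2), $\sum_jp_{ij}t_{ij}\le c_i$, with equality if $\sigma_i\ge0$. So every policy has $A\le0$.

The index policy for the values $b_{ij}$ opens only boxes with $\sigma_i>0$, and it selects every opened prize that carries a positive payment. It therefore has $A=0$ and $P=W$, so the contract is optimal. ∎

## 5. Binary boxes: part 4

Box $i$ is *full*, with prize $(a_i,b_i)$ and payment $t_i$, with probability $p_i\in(0,1]$. Otherwise it holds $(0,0)$. Put

$$
w_i=a_i+b_i-\frac{c_i}{p_i},\qquad x_i=a_i+t_i-\frac{c_i}{p_i},\qquad Y_i=(x_i,\ w_i-x_i).
$$

For the values (4), the prefixes in (1) give $\sigma_i=\max(Y_i,p_iY_i)$. So $K_i^+$ is $Y_i^+$ if box $i$ is full, and $0$ otherwise. By (3),

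$$
P=\mathbb E\Bigl[\text{second coordinate of }\max\bigl(\{0\}\cup\{Y_i: i\text{ full}\}\bigr)\Bigr]. \tag{5}
$$

### From contracts to orders

Boxes with $w_i<0$ never affect (5), so we pay nothing on them and discard them. For the others, raising a negative $x_i$ to $0$ cannot hurt: the maximum in (5) keeps its first coordinate and does not decrease. So we maximize (5) over

$$
r_i\le x_i\le w_i,\qquad\text{where } r_i=(a_i-c_i/p_i)^+ .
$$

We may ignore the upper bounds and replace each $x_i$ by $\min(x_i,w_i)$ at the end. Under this replacement a maximizer with $x_i\le w_i$ remains a maximizer. Any other maximizer gave a negative payoff, and the new payoff is nonnegative.

For an order $\pi$ of the boxes, let $q_i(\pi)$ be the probability that $i$ is the first full box. Then (5) is the maximum of $\sum_iq_i(\pi)(w_i-x_i)$ over the orders along which $x$ is non-increasing. For fixed $\pi$, the pointwise least such $x\ge r$ is

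$$
x_i^\pi=\max\{r_h: h=i\text{ or }h\text{ follows }i\}.
$$

It remains to find an order maximizing

$$
F(\pi)=\sum_iq_i(\pi)(w_i-x_i^\pi).
$$

### From orders to a tree

A *job* $J$ is a pair $(u_J,p_J)$ with $u_J\ge0$ and $p_J\in[0,1]$. The value of a sequence of jobs is

$$
\sum_Ju_J\prod_{H\text{ before }J}(1-p_H).
$$

Renumber the boxes so that $r_1\ge\dots\ge r_n$, and put $r_{n+1}=0$. Make box $k$ the job $(p_kw_k,p_k)$, and add a *rebate* job $d_k=(r_k-r_{k+1},0)$. Form a tree with root $d_n$, in which $d_k$ is the parent of box $k$ and, for $k>1$, of $d_{k-1}$. A sequence of all the jobs is *feasible* if each job precedes its parent.

Given the order $\pi$ of the boxes, it is best to place each $d_k$ as early as possible, that is, once boxes $1,\dots,k$ have appeared. The rebates before box $i$ then telescope to $r_1-x_i^\pi$, and all rebates sum to $r_1$. The value of the sequence is therefore

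$$
\sum_iq_i(\pi)\bigl(w_i+r_1-x_i^\pi\bigr)+\Bigl(1-\sum_iq_i(\pi)\Bigr)r_1=r_1+F(\pi).
$$

So we need a feasible sequence of maximum value.

### Solving the tree

If $H$ directly follows $J$, swapping them changes the value by

$$
\rho\,(p_Ju_H-p_Hu_J), \tag{6}
$$

where $\rho\ge0$ is the product of $1-p$ over the jobs before the pair.

Let $J$ be a non-root job of least ratio $u_J/p_J$, where the ratio is $\infty$ if $p_J=0$. Then (6) is nonnegative for every non-root $H$. So we can move $J$ later, without loss, until it directly precedes its parent $H$.

We may therefore merge these two into the single job

$$
\bigl(u_J+(1-p_J)u_H,\ \ 1-(1-p_J)(1-p_H)\bigr)
$$

and contract the edge between them. Feasible sequences of the new tree correspond, with equal values, to those of the old tree in which $J$ directly precedes $H$.

After $2n-1$ merges, the one remaining job spells out an optimal sequence. This takes $O(n^2)$ arithmetic operations. Every job represents a block of original jobs, so all numbers have polynomial length. ∎

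### Complement: greedy insertion is also optimal

The algorithm of [HSS] inserts boxes $1,2,\dots,n$ in turn, each in a best position. Its correctness amounts to this: *any optimal order of boxes $1,\dots,k-1$ becomes an optimal order of $1,\dots,k$ after a suitable insertion of $k$.*

In the tree for boxes $1,\dots,k$, box $k$ is a leaf attached to the root. Deleting it gives the problem for $1,\dots,k-1$, with the last rebate split in two. So it suffices to prove the following.

**Claim.** *Let $N$ be a leaf attached to the root of a job tree, and let $s$ be an optimal sequence for the tree without $N$. Then some insertion of $N$ into $s$ is optimal for the whole tree.*

**Proof.** Use induction on the number of jobs, comparing ratios among non-root jobs only. If $N$ has least ratio, it may go directly before the root. The contribution of these two jobs is then independent of the order of the rest, so the order in $s$ is optimal.

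Otherwise let $J$ be the last job of least ratio in $s$. Its ratio is below that of $N$, so $p_J>0$. Move $J$ later until it reaches its parent. Each job $H$ it passes has strictly larger ratio, and each gain (6) is zero because $s$ is optimal. So at each swap either $\rho=0$ or $u_H=p_H=0$. Such swaps involve only unreachable jobs or move a null job, so they do not change the values obtainable by inserting $N$.

We may thus assume that $J$ directly precedes its parent in $s$. Merging these two preserves the optimal value both with and without $N$, and induction applies. ∎

## 6. Identical boxes: part 5

Every box costs $c$. Prize $0$ has probability $p>0$ and values $(a_0,b)$. Each prize $j\ge1$ has probability $q_j$ and values $(a_j,0)$. By symmetry, a contract is a sequence $b\ge t_1\ge\dots\ge t_n\ge0$ of payments for prize $0$.

Use the values (4). In a box with payment $t$, let $Y(t)=(a_0+t,b-t)$ be the value of prize $0$, let $\sigma(t)$ be the cap, and put $\kappa(t)=\min(Y(t),\sigma(t))$. By (1), all three are non-decreasing in $t$. So the index policy may use the order $1,\dots,n$.

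Let $\varphi(t)$ be the first coordinate of $\sigma(t)$. The first coordinate of $\kappa(t)$ is then $z(t)=\min(a_0+t,\varphi(t))$. There are two kinds of payment.

- **High:** $Y(t)\ge\sigma(t)$. Then $\kappa(t)=\sigma(t)$ and $z(t)\ge\varphi(0)$. The maximizing set in (2) contains prize $0$.
- **Low:** $Y(t)<\sigma(t)$. The maximizing set omits prize $0$, so $\sigma(t)=\sigma(0)=(\varphi(0),0)$. Then $\kappa(t)=Y(t)$ and $z(t)<\varphi(0)$.

If $t<b$, the second coordinate of $\kappa(t)$ is positive in both cases. So a pair $(a,0)$ is below $\kappa(t)$ if $a\le z(t)$, and above it otherwise.

### The objective separates

Suppose box $i$ holds prize $0$ and $t=t_i<b$, so that $K_i=\kappa(t)$. By the Lemma, this prize is selected exactly when $K_h<\kappa(t)$ for all $h<i$ and $K_h\le\kappa(t)$ for all $h>i$. These conditions are independent.

- For $h=0$, the condition is $z(t)\ge0$.
- For $1\le h<i$, both $\sigma(t_h)$ and $Y(t_h)$ are at least $\kappa(t)$. So box $h$ must hold a prize $j\ge1$ with $a_j\le z(t)$. This has probability $Q(t)=\sum_{j\ge1:\,a_j\le z(t)}q_j$.
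- For $h>i$ and high $t$, the condition always holds, as $K_h\le\sigma(t)=\kappa(t)$. Put $R(t)=1$.
- For $h>i$ and low $t$, we have $\sigma(t_h)=\sigma(0)>\kappa(t)\ge Y(t_h)$. So box $h$ must hold prize $0$ or a prize $j\ge1$ with $a_j\le z(t)$. This has probability $R(t)=p+Q(t)$.

A box with $t_i=b$ contributes nothing to the principal. Hence, with $0^0=1$,

$$
P=\sum_{i=1}^ng_i(t_i),\qquad
g_i(t)=p\,(b-t)\,\mathbf 1[z(t)\ge0]\,Q(t)^{i-1}R(t)^{n-i}. \tag{7}
$$

### The algorithm

The last three factors of $g_i(t)$ depend only on which of the inequalities $z(t)\ge\theta$ hold, for $\theta\in\{0,\varphi(0)\}\cup\{a_j:j\ge1\}$. By (1), $z(t)\ge\theta$ holds exactly when

$$
a_0+t\ge\theta\qquad\text{and}\qquad p\,(a_0+t-\theta)+\sum_{j\ge1}q_j(a_j-\theta)^+\ge c .
$$

Together these say $t\ge\tau_\theta$ for an explicit rational $\tau_\theta$.

Let $T$ consist of $0$ and those $\tau_\theta$ that lie in $[0,b]$, so $|T|=O(m)$. Rounding each payment down to $T$ keeps the payments sorted, preserves those three factors, and does not decrease $b-t$. So some optimal contract has all its payments in $T$. It is found by the dynamic program

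$$
D_{n+1}\equiv0,\qquad D_i(t)=g_i(t)+\max_{t'\in T,\ t'\le t}D_{i+1}(t')\quad(t\in T),
$$

whose optimum is $\max_{t\in T}D_1(t)$. ∎

### Complement: two payments suffice

By (7), $g_{i+1}(t)=g_i(t)\,Q(t)/R(t)$. The ratio $Q/R$ is non-decreasing in $t$ among high payments, and also among low payments. So if $s>s'$ are of the same kind, the inequality $g_i(s)\ge g_i(s')$ persists as $i$ grows.

Suppose an optimal contract has $t_\ell=s>s'=t_{\ell+1}$, with $s$ and $s'$ of the same kind. If $g_\ell(s)\ge g_\ell(s')$, change every payment $s'$ to $s$. Otherwise $g_i(s)<g_i(s')$ for all $i\le\ell$, and we change every $s$ to $s'$. Either way the payments stay sorted, $P$ does not decrease, and one distinct payment disappears.

Repeating leaves at most one high payment and one low payment. This is the two-phase structure of [HSS].
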